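\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Extremizers for sums of Toeplitz eigenvalues]
{A short proof of the existence of extremizers for sums of Toeplitz eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Nicola, Riccardi and Tilli: among
planar sets of given measure, some set maximizes the sum of the $K$ largest
eigenvalues of the corresponding Toeplitz operator on the Fock space. We
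differentiate along the dilations of a single set and apply Bessel's
inequality. This shows directly that balls are optimal, a fact that Abreu
deduced from a majorization theorem in quantum information theory. It also
shows that there are no other optimal sets, which seems to be new for $K>1$.
A second short argument proves existence for abstract wavelet transforms, under
a weaker assumption than the original one.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{NRT}, Nicola, Riccardi and Tilli considered the sums
\[
\Lambda_K(\Omega):=\sum_{k=1}^K\lambda_k(\Omega),
\]
where $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ are the eigenvalues of
the Toeplitz operator $T_\Omega$ on the Fock space, and showed that $\Lambda_K$
has a maximum among the sets $\Omega\subset\C$ of given measure. Balls were
known to be optimal for $K=1$ \cite{NT}, and for all $K$ within the class of
radial sets \cite{NRTradial}. Shortly afterwards, Abreu \cite{Abreu} showed
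that they are optimal in general. The purpose of this paper is to give a short,
self-contained proof of the existence theorem, in the following explicit form.

\begin{theorem}\label{th:main}
Let $s>0$ and $K\ge1$. The supremum of $\Lambda_K(\Omega)$ over all measurable
sets $\Omega\subset\C$ with $|\Omega|=s$ is attained. It is attained by the
ball of measure $s$, and it equals
\begin{equation}\label{eq:b}
b_K(s):=e^{-s}\sum_{n=0}^\infty\min\{n,K\}\,\frac{s^n}{n!}.
\end{equation}
\end{theorem}

We know of two earlier proofs of existence. The one in \cite{NRT} follows a
maximizing sequence of orthonormal systems. It restores the orthogonality lost
in the weak limit, decomposes the functional into mixed blocks, and excludes
splitting by an induction on $K$ and a strict inequality between the suprema.
The one in \cite{Abreu} is a brief deduction from De Palma's majorization
theorem for Husimi functions \cite[Theorem~5]{DP}, which carries the
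difficulty. That theorem is obtained, through Berezin--Lieb inequalities and a
limit of infinite amplification, from the theorem of De Palma, Trevisan and
Giovannetti on Gaussian quantum channels \cite{DTG}. The latter is proved by
reducing, by duality and finite-dimensional approximation, to a differential
inequality for the attenuator semigroup.

Our proof uses none of these results, and involves no weak limits. If some set
violated the bound \eqref{eq:b}, we could choose a dilate of it and an index
$m$ for which the excess per unit area is largest. The vanishing of the
derivative under dilations then shows that the excess for the index $m+1$ is at
least as large. Taking $m$ as large as possible gives a contradiction.

The estimate for the derivative (Lemma~\ref{lem:dilation}) is a version of the
differential inequality of \cite{DTG}, and the idea of comparing partial sums
of eigenvalues with an explicit solution also comes from that paper. Our
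contribution is to apply this idea directly to the sets. This is possible
because the attenuator acts on $T_\Omega/|\Omega|$ by shrinking $\Omega$. The
inequality then takes a few lines to prove, and the choice of a maximum point
replaces all the other steps above.

Since the proof is direct, its equality cases can be read off. This answers the
uniqueness question left open in \cite{NRT} and \cite{Abreu} (for $K=1$,
see \cite{NT}).

\begin{theorem}\label{th:unique}
Every optimal set in Theorem~\ref{th:main} is a ball, up to a null set.
\end{theorem}

The proof of Theorem~\ref{th:main} consists of Lemmas~\ref{lem:b}
and~\ref{lem:dilation} and the two steps that open Section~\ref{sec:proof}. The
paper \cite{NRT} also treats abstract wavelet transforms, for which dilations
are not available. In Section~\ref{sec:abstract} we recover that extension,
under a weaker assumption, by an independent argument.

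\section{Preliminary results}

\subsection{Notation and setting}

We use only basic facts about the Fock space $\Fock$, for which we refer to
\cite{Zhu}. It consists of the entire functions in
$L^2(\C,e^{-\pi|z|^2}dA(z))$, where $dA$ is Lebesgue measure. The monomials
$e_n(z)=(\pi^n/n!)^{1/2}z^n$, $n\ge0$, form an orthonormal basis, and the
reproducing kernel is $e^{\pi z\overline w}$. For $0<|\Omega|<\infty$, the
formula
\[
\langle T_\Omega f,g\rangle
=\int_\Omega f(z)\overline{g(z)}\,e^{-\pi|z|^2}\,dA(z)
\]
defines a compact operator, which has an orthonormal basis of eigenfunctions
with eigenvalues $\lambda_k(\Omega)>0$.

The joint Husimi function of an orthonormal system $F=(f_1,\dots,f_K)$ is
\[
u_F(z):=\sum_{k=1}^K|f_k(z)|^2e^{-\pi|z|^2}.
\]
It has integral $K$. Its value at $z$ is the squared norm of the projection of
the normalized reproducing kernel at $z$ onto the span of $F$, so $u_F\le1$.
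Ky Fan's maximum principle \cite{Fan} states that
\begin{equation}\label{eq:fan}
\Lambda_K(\Omega)=\max\Big\{\int_\Omega u_F\,dA\ :\
F\in\Fock^K\text{ orthonormal}\Big\},
\end{equation}
the maximum being attained by the first $K$ eigenfunctions. In particular,
\begin{equation}\label{eq:trivial}
\Lambda_K(\Omega)\le\min\{K,|\Omega|\},\qquad
|\Lambda_K(\Omega)-\Lambda_K(\Omega')|\le|\Omega\triangle\Omega'|.
\end{equation}

\subsection{A preliminary lemma}

Let $B_t=\{\pi|z|^2<t\}$ be the centered ball of measure $t$. We need three
properties of the functions in \eqref{eq:b}.

\begin{lemma}\label{lem:b}
For every $K\ge1$ and $t>0$:
\begin{enumerate}
\item[(i)] $b_K(t)\le\Lambda_K(B_t)$;
\item[(ii)] $b_K(t)-t\,b_K'(t)=K\big(b_{K+1}(t)-b_K(t)\big)$;
\item[(iii)] $\min\{K,t\}-b_K(t)\le\min\{\sqrt t,\ t^2/K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Poisson weights $p_n(t)=e^{-t}t^n/n!$ have mean and variance $t$, and
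satisfy $p_n'=p_{n-1}-p_n$, with $p_{-1}=0$. Hence $b_K'=\sum_{n<K}p_n$. For
$F=(e_0,\dots,e_{K-1})$ this gives $u_F(z)=b_K'(\pi|z|^2)$, whose integral over
$B_t$ is $b_K(t)$. So (i) follows from \eqref{eq:fan}. Since
$tb_K'=\sum_{n\le K}np_n$, both sides of (ii) equal $K\sum_{n>K}p_n$. Finally,
the left-hand side of (iii) is at most $\sum_n|t-n|\,p_n\le\sqrt t$, and it is
also at most
\[
t-b_K(t)=\sum_{n>K}(n-K)\,p_n\le\sum_{n\ge0}\frac{n(n-1)}{K}\,p_n
=\frac{t^2}{K}.\qedhere
\]
\end{proof}

\section{A lemma on dilations}

\begin{lemma}\label{lem:dilation}
Let $\Omega\subset\C$ be bounded, with $|\Omega|>0$, and let
$F=(f_1,\dots,f_m)$ consist of the first $m$ orthonormal eigenfunctions of
$T_\Omega$. Then
\begin{equation}\label{eq:dilation}
\frac{d}{dr}\bigg|_{r=1}\int_\Omega u_F(\sqrt r\,z)\,dA(z)
\ge-m\,\lambda_{m+1}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda_k=\lambda_k(\Omega)$ and $\lambda=\lambda_{m+1}$. Since $\Omega$
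is bounded, the identity
\[
\lambda_kf_k(z)=\int_\Omega f_k(w)\,e^{\pi z\overline w-\pi|w|^2}\,dA(w)
\]
shows that $f_k$ is of exponential type. The entire functions of exponential
type form a subspace of $\Fock$ that is preserved by $af:=f'/\sqrt\pi$ and
$a^*f:=\sqrt\pi\,zf$. Since $ae_n=\sqrt n\,e_{n-1}$ and
$a^*e_n=\sqrt{n+1}\,e_{n+1}$, on this subspace we have
\begin{equation}\label{eq:ccr}
\langle a^*f,g\rangle=\langle f,ag\rangle,\qquad
\|a^*f\|^2=\|f\|^2+\|af\|^2.
\end{equation}
Differentiating under the integral sign, and using $zf_k'=a^*af_k$ and
$T_\Omega f_k=\lambda_kf_k$, we find that the left-hand side of
\eqref{eq:dilation} equals
\begin{equation}\label{eq:derivative}
\begin{aligned}
&\sum_{k=1}^m\int_\Omega
\Big(\Re\big(zf_k'\,\overline{f_k}\big)-\pi|zf_k|^2\Big)e^{-\pi|z|^2}\,dA\\
&\qquad=\sum_{k=1}^m\lambda_k\|af_k\|^2
-\sum_{k=1}^m\langle T_\Omega a^*f_k,a^*f_k\rangle.
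\end{aligned}
\end{equation}
To estimate the last sum, we first use $\lambda_j\le\lambda$ for $j>m$, and
then \eqref{eq:ccr} and Bessel's inequality for $af_j$:
\begin{align}
\sum_{k=1}^m\langle T_\Omega a^*f_k,a^*f_k\rangle
&\le\lambda\sum_{k=1}^m\|a^*f_k\|^2
+\sum_{j=1}^m(\lambda_j-\lambda)\sum_{k=1}^m|\langle a^*f_k,f_j\rangle|^2
\label{eq:spectral}\\
&\le\lambda\sum_{k=1}^m\big(1+\|af_k\|^2\big)
+\sum_{j=1}^m(\lambda_j-\lambda)\|af_j\|^2\label{eq:bessel}\\
&=m\lambda+\sum_{k=1}^m\lambda_k\|af_k\|^2.\notag
\end{align}
Inserting this in \eqref{eq:derivative} gives \eqref{eq:dilation}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:b}(i), it suffices to show that
$\Lambda_K(\Omega)\le b_K(|\Omega|)$ whenever $0<|\Omega|<\infty$. By
\eqref{eq:trivial} and the continuity of $b_K$, we may assume that $\Omega$ is
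bounded. Let $s=|\Omega|$, let $\Omega_t=\sqrt{t/s}\;\Omega$ be the dilate of
measure $t$, and set
\[
\delta_k(t):=\frac{\Lambda_k(\Omega_t)-b_k(t)}{t},\qquad k\ge1,\quad t>0.
\]
Suppose, for a contradiction, that $\eps:=\delta_K(s)>0$.

\smallskip
\textbf{Step I: Choice of a maximum point.}
Each $\delta_k$ is continuous, by \eqref{eq:trivial} and the continuity of
dilations in $L^1$. By \eqref{eq:trivial} and Lemma~\ref{lem:b}(iii), we have
$\delta_k(t)\le\min\{t^{-1/2},t/k\}$. So $\delta_k(t)\ge\eps$ forces
$\eps k\le t\le\eps^{-2}$, which leaves finitely many $k$ and a compact range
of $t$. Hence $(k,t)\mapsto\delta_k(t)$ has a global maximum. Among the maximum
points, we choose one, $(m,t)$, with $m$ as large as possible.

\smallskip
\textbf{Step II: Differentiation at the maximum.}
Let $F$ consist of the first $m$ eigenfunctions of $T_{\Omega_t}$, and for
$r>0$ let
\[
\varphi(r):=\frac1{rt}\Big(\int_{\Omega_{rt}}u_F\,dA-b_m(rt)\Big)
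=\frac1t\int_{\Omega_t}u_F(\sqrt r\,z)\,dA(z)-\frac{b_m(rt)}{rt}.
\]
By \eqref{eq:fan}, $\varphi(r)\le\delta_m(rt)\le\delta_m(t)=\varphi(1)$.
Therefore Lemma~\ref{lem:dilation} and Lemma~\ref{lem:b}(ii) give
\begin{equation}\label{eq:key}
0=\varphi'(1)
\ge\frac mt\Big(b_{m+1}(t)-b_m(t)-\lambda_{m+1}(\Omega_t)\Big)
=m\big(\delta_m(t)-\delta_{m+1}(t)\big).
\end{equation}
Thus $(m+1,t)$ is also a maximum point, contrary to the choice of $m$.
\end{proof}

The proof of existence is now complete. For uniqueness we examine the cases of
equality.

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Let $|\Omega|=s$ and $\Lambda_K(\Omega)=b_K(s)$. If $F$ consists of the first
$K$ eigenfunctions of $T_\Omega$, then $\Omega$ maximizes the integral of $u_F$
among sets of measure $s$. Since $u_F$ is positive almost everywhere and
vanishes at infinity, $\Omega$ is bounded after the removal of a null set.

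Define $\delta_k$ as above. We now know that $\delta_k\le0$ for every $k$. If
$\delta_m(s)=0$, then $(m,s)$ is a maximum point, so \eqref{eq:key} holds with
$t=s$. It gives $\delta_{m+1}(s)=0$, together with equality in
\eqref{eq:dilation}. By induction, this applies to every $m\ge K$. In
particular, the eigenvalues $\lambda_k(\Omega)=\sum_{n\ge k}p_n(s)$, $k>K$, are
strictly decreasing.

Take $m=K+1$, so that $\lambda_m>\lambda_{m+1}>\lambda_{m+2}$, and let $V$ be
the span of the first $m$ eigenfunctions. Equality in \eqref{eq:spectral} and
in \eqref{eq:bessel} gives, respectively,
\[
zV\subset V+\C f_{m+1},\qquad aV\subset V.
\]
By the second inclusion, $V$ is the solution space of a linear differential
equation with constant coefficients. Thus
$V=\bigoplus_{i=1}^q e^{c_iz}\mathcal P_{n_i}$, where the $c_i$ are distinct,
$n_i\ge1$, and $\mathcal P_n$ denotes the polynomials of degree less than $n$.
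Then $\dim(V+zV)=m+q$, and the first inclusion forces $q=1$.

Writing $c_1=\pi\overline w$, we see that the Weyl translates
$e_n(z-w)e^{\pi z\overline w-\pi|w|^2/2}$, $0\le n<m$, form an orthonormal basis
of $V$. Its joint Husimi function is $b_m'(\pi|z-w|^2)$, which is strictly
decreasing in $|z-w|$ because $b_m''=-p_{m-1}$. As $\delta_m(s)=0$, the set
$\Omega$ maximizes the integral of this function among sets of measure $s$.
Hence it is a ball centered at $w$, up to a null set.
\end{proof}

\section{Extension to abstract wavelet transforms}\label{sec:abstract}

Let $\G$ be a locally compact Hausdorff group, neither compact nor discrete,
with identity $e$. Its left Haar measure $\mu$ is then infinite and nonatomic.
Let $\rho$ be a strongly continuous projective unitary representation of $\G$
on an infinite-dimensional Hilbert space $\Hil$, with $\rho(e)=I$. We fix a
unit vector $\psi$ such that
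\[
Wf(x):=\langle f,\rho(x)\psi\rangle
\]
defines an isometry $W\colon\Hil\to L^2(\G)$. Irreducibility is not needed. For
$\mu(\Omega)<\infty$, the localization operator $T_\Omega=W^*\chi_\Omega W$ is
nonnegative and has trace $\mu(\Omega)$. We define $\Lambda_K(\Omega)$ as
before, and put $\Lambda_0=0$.

\begin{theorem}\label{th:abstract}
Let $s>0$ and $K\ge1$, and assume that
\begin{equation}\label{eq:assumption}
\mu(\{Wf\ne0\})>s\qquad\text{for every }f\in\Hil\setminus\{0\}.
\end{equation}
Then $S:=\sup\{\Lambda_K(\Omega):\mu(\Omega)=s\}$ is attained.
\end{theorem}

The assumption in \cite[Section~5]{NRT} amounts to $Wf\ne0$ almost everywhere
for every $f\ne0$. It implies \eqref{eq:assumption} for every $s$, and it rules
out discrete groups (take $f\perp\psi$). So Theorem~\ref{th:abstract} contains
the abstract theorem of \cite{NRT}.

We show that the sets of a suitable maximizing sequence consist of boundedly
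many bounded pieces, which can be moved into one compact set without loss. Such
arguments are familiar from concentration-compactness \cite{Lions} and spectral
shape optimization \cite{MP}. The centering in Step~I and the gluing in Step~II
are also used in \cite{NRT}. Here, however, splitting does not have to be
excluded, so we need no strict inequality, no induction on $K$ and no
correction of the orthonormal systems.

For any $F\in\Hil^K$, let $u_F=\sum_k|Wf_k|^2$. If $F$ is orthonormal and $P$
is the projection onto its span, then
\begin{equation}\label{eq:projection}
u_F(x)=\|P\rho(x)\psi\|^2\le1,
\end{equation}
so that $u_F$ increases with the span. Formula \eqref{eq:fan} remains valid.
Since $u_{\rho(y)F}(x)=u_F(y^{-1}x)$, each $\Lambda_k$ is invariant under left
translations. For $F\ne0$, by \eqref{eq:assumption} and nonatomicity, there are
$t>0$ and a set $\Omega_F$ of measure $s$ with
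$\{u_F>t\}\subset\Omega_F\subset\{u_F\ge t\}$. Such a set maximizes the
integral of $u_F$ among sets of measure $s$.

\begin{lemma}\label{lem:cover}
For every $\tau>0$ there are a compact set $C$ and an integer $N$ such that,
for every orthonormal $F\in\Hil^K$, the set $\{u_F\ge\tau\}$ is covered by $N$
left translates of $C$. In particular, $W\psi$ vanishes at infinity.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $U$ of $e$ on which
$\|\rho(y)\psi-\psi\|\le\sqrt\tau/2$. If $u_F(x)\ge\tau$, then $u_F\ge\tau/4$
on $xU$, by \eqref{eq:projection}. As $u_F$ has integral $K$, a disjoint family
of such sets $xU$ has at most $4K/(\tau\mu(U))$ members. If $\{x_jU\}$ is a
maximal disjoint family, the sets $x_jUU^{-1}$ cover $\{u_F\ge\tau\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abstract}]
\textbf{Step I: Finitely many pieces.}
Choose orthonormal systems $F_n$ such that, with $\Omega_n=\Omega_{F_n}$, we
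have $\int_{\Omega_n}u_{F_n}\,d\mu\to S>0$. After translating and passing to a
subsequence, we may assume that $u_{F_n}(e)\ge S/(2s)$ and
$F_n\rightharpoonup F$. Then $u_{F_n}\to u_F$ pointwise, and $F\ne0$. By
\eqref{eq:assumption}, $\mu(\{u_F>\tau\})>s$ for some $\tau>0$. By Fatou's
lemma, $\mu(\{u_{F_n}>\tau\})>s$ for large $n$, and hence
$\Omega_n\subset\{u_{F_n}\ge\tau\}$. Lemma~\ref{lem:cover} now gives
\begin{equation}\label{eq:cover}
\Omega_n\subset x_{n,1}C\cup\dots\cup x_{n,N}C,
\end{equation}
with $N$ and the compact set $C$ independent of $n$.

\smallskip
\textbf{Step II: Moving the pieces together.}
Take the least $N$ for which \eqref{eq:cover} holds for some maximizing
sequence of sets and some compact $C$. For $i\ne j$, the sequence
$x_{n,i}^{-1}x_{n,j}$ eventually leaves every compact set $L$. Otherwise we
could lower $N$ by passing to a subsequence and replacing $C$ with $C\cup LC$.
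Thus the pieces $\Omega_{n,j}=\Omega_n\cap x_{n,j}C$ are disjoint for large
$n$. Moreover, since $W\psi$ vanishes at infinity, there are $\eta_n\to0$ such
that
\[
|\langle\rho(y)\psi,\rho(x)\psi\rangle|=|W\psi(y^{-1}x)|\le\eta_n
\]
whenever $x$ and $y$ lie in different pieces of $\Omega_n$.

The operator $T_{\Omega_n}$ has the same nonzero eigenvalues as
$\chi_{\Omega_n}WW^*\chi_{\Omega_n}$, which is the integral operator on
$L^2(\Omega_n)=\bigoplus_jL^2(\Omega_{n,j})$ with kernel
$\langle\rho(y)\psi,\rho(x)\psi\rangle$. Deleting the off-diagonal blocks
changes it by at most $s\eta_n$ in norm, and leaves the direct sum of the
corresponding operators for the pieces. Hence there are integers $k_j\ge0$,
depending on $n$ and with sum $K$, such that
\[
\Lambda_K(\Omega_n)\le\sum_{j=1}^N\Lambda_{k_j}(\Omega_{n,j})+Ks\eta_n.
\]
As $\G$ is not compact, we can fix disjoint translates $y_1C,\dots,y_NC$. Let
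$\Omega_{n,j}'=y_jx_{n,j}^{-1}\Omega_{n,j}\subset y_jC$ and
$\Omega_n'=\bigcup_j\Omega_{n,j}'$, so that $\mu(\Omega_n')=s$. Take an
orthonormal system $H\in\Hil^K$ whose span contains the first $k_j$
eigenvectors of $T_{\Omega_{n,j}'}$ for every $j$. By \eqref{eq:projection} and
translation invariance,
\[
\Lambda_K(\Omega_n')\ge\sum_{j=1}^N\int_{\Omega_{n,j}'}u_H\,d\mu
\ge\sum_{j=1}^N\Lambda_{k_j}(\Omega_{n,j})\ge\Lambda_K(\Omega_n)-Ks\eta_n.
\]
So $(\Omega_n')$ is a maximizing sequence in the fixed compact set
$C'=\bigcup_jy_jC$.

\smallskip
\textbf{Step III: Passage to the limit.}
Now let $F_n$ consist of the first $K$ eigenvectors of $T_{\Omega_n'}$. Along a
subsequence, $F_n\rightharpoonup F=(f_1,\dots,f_K)$, and $u_{F_n}\to u_F$ in
$L^1(C')$ by dominated convergence. Hence $F\ne0$ and
\[
S=\lim_{n\to\infty}\int_{\Omega_n'}u_F\,d\mu\le\int_{\Omega_F}u_F\,d\mu.
\]
Bessel's inequality passes to the weak limit, so
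$\sum_k|\langle f_k,g\rangle|^2\le\|g\|^2$ for every $g\in\Hil$. Let
$H\in\Hil^K$ be an orthonormal system whose span contains $f_1,\dots,f_K$, and
let $P$ be the projection onto that span. Taking $g=P\rho(x)\psi$ gives
$u_F\le u_H$. Therefore $S\le\Lambda_K(\Omega_F)$, and $\Omega_F$ is optimal.
\end{proof}

\subsection{Examples}

\subsubsection{Analytic transforms}
Assumption \eqref{eq:assumption} holds when $\G$ is a connected Lie group and
every $Wf$ is real-analytic. This covers the Fock spaces on $\C^d$, Hermite
windows and Cauchy wavelets, all considered in \cite{NRT}.

\subsubsection{Arbitrary windows}
For nonzero $f,g\in L^2(\R)$, the short-time Fourier transform of $f$ with
window $g$ cannot vanish outside a set of finite measure \cite{Wilczok}. Hence
Theorem~\ref{th:abstract} gives optimal sets for every normalized window in
$L^2(\R)$. This includes compactly supported windows, for which the assumption
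of \cite{NRT} fails.

\subsubsection{The Paley--Wiener space}
Let $\G=\R$ act by translations on the functions in $L^2(\R)$ with spectrum in
$[-\pi,\pi]$, and let $\psi(x)=\sin(\pi x)/(\pi x)$. Then $Wf=f$ is
real-analytic, so optimal sets exist for all $K$ and $s$. An optimal set
maximizes the integral of $u_F$, where $F$ consists of its first $K$
eigenfunctions. Since $u_F$ is real-analytic, nonzero and vanishes at infinity,
the set coincides almost everywhere with some $\{u_F>t\}$, $t>0$, which is a
finite union of intervals. For $K=1$ this recovers the application to the
Donoho--Stark problem given in \cite{NRT}.

\end{document}
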